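\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm(\roman*)}
\usepackage[colorlinks,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand\bP{\mathbb P}
\newcommand\bZ{\mathbb Z}
\newcommand\bA{\mathbb A}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cW{\mathcal W}
\newcommand\kb{\bar k}
\newcommand\gp{{\rm gp}}
\newcommand\ant{{\rm ant}}
\newcommand\id{{\rm id}}
\newcommand\pr{{\rm pr}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Pic{Pic}
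\DeclareMathOperator\Spec{Spec}
\numberwithin{equation}{section}

\title[Automorphism groups and their abelian parts]
{Automorphism group schemes of projective varieties and their abelian parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group scheme of finite type over an arbitrary field is the
automorphism group scheme of a projective variety exactly when its largest
abelian subvariety has a finite automorphism group. We extend the criterion
to group schemes with infinitely many components in which this abelian
subvariety has a centralizer of finite type. For instance, if $A$ is an
abelian variety and $\Gamma\subset\Aut_{\gp}(A)$, then $A\rtimes\Gamma$
occurs exactly when $\Gamma$ is a congruence subgroup. We also treat
projective abelian schemes over any ring. These results extend a theorem
of Blanc and Brion.
\end{abstract}

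\maketitle
\tableofcontents

\section{Introduction}

The automorphisms of a projective variety $X$ over a field $k$ form a group
scheme $\Aut_X$, locally of finite type \cite[Thm.~3.7]{MO}. The inverse
problem is to decide which group schemes arise. For an abelian variety $A$
over an algebraically closed field, Blanc and Brion \cite{BB} showed that
the finiteness of the group $\Aut_{\gp}(A)$ of group automorphisms is
necessary, and that it is sufficient even with $X$ smooth. The complex case
is due to Lombardo and Maffei \cite{LM}, and the case of an arbitrary field
to Florence \cite{Fl1}. Later, Florence \cite{Fl2} realized every affine
group scheme of finite type with $X$ smooth, while Brion and Schr\"oer
\cite{BS} realized every connected group scheme of finite type as the
\emph{neutral component} of some $\Aut_X$.

Our first result solves the problem for all group schemes of finite type,
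which need not be smooth, connected or affine. Every group scheme $G$,
locally of finite type over $k$, has a largest abelian subvariety $B$, its
\emph{abelian part}. We regard $\Aut_{\gp}(B)$ as an \'etale group scheme,
so its finiteness is tested over an algebraic closure $\kb$.

\begin{maintheorem}\label{thm:A}
Let $G$ be a group scheme of finite type over a field, with abelian part $B$.
There is a projective variety $X$ with $G\simeq\Aut_X$ if and only if
$\Aut_{\gp}(B)$ is finite.
\end{maintheorem}

When $\Aut_{\gp}(B)$ is infinite, one would like to know which groups occur
instead. Let $\Gamma(n)\subset\Aut_{\gp}(B)$ be the subgroup that fixes the
$n$-torsion subgroup scheme $B[n]$ pointwise. Let $G_{\ant}\supset B$ be the
largest subgroup of $G$ on which all regular functions are constant.

\begin{maintheorem}\label{thm:B}
Let $G$ be a group scheme, locally of finite type over a field $k$. Assume
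that the centralizer of its abelian part $B$ is of finite type, and consider
the following condition.
\begin{itemize}
\item[$(*)$] For some $n\geq1$, there is a subgroup $\Lambda\subset G$ that
conjugation maps isomorphically onto $\Gamma(n)$, and whose normalizer $N$
satisfies $G=B\cdot N$.
\end{itemize}
Then:
\begin{enumerate}
\item\label{B1} $G\simeq\Aut_X$ for some projective variety $X$ if and only
if $(*)$ holds.
\item\label{B2} $G\simeq\Aut_X$ for some smooth projective variety $X$ if
and only if $(*)$ holds and every homomorphism $G_{\ant}/B\to B$ over $\kb$
is zero. The same is true with ``geometrically normal'' in place of
``smooth''.
\end{enumerate}
\end{maintheorem}

The group $\Gamma(n)$ has finite index in $\Aut_{\gp}(B)$ and is
torsion-free for $n\geq3$. So for $G$ of finite type, $(*)$ says that
$\Aut_{\gp}(B)$ is finite, and Theorem~\ref{thm:A} follows from
Theorem~\ref{thm:B}\ref{B1}. Unlike for abelian varieties, singularities
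cannot be avoided in Theorem~\ref{thm:A}. If $E$ is a complex elliptic curve
and $E'$ its universal vector extension, then $E\times E'$ is the
automorphism group of a projective variety, but of no normal one.

Next, take $G=A\rtimes\Gamma$, where $A$ is any abelian variety and
$\Gamma\subset\Aut_{\gp}(A)$. By Theorem~\ref{thm:B}, \emph{this group is the
automorphism group scheme of a projective variety if and only if $\Gamma$ is
a congruence subgroup}, that is, contains some $\Gamma(n)$. The variety may
then be taken smooth. The criterion of \cite{LM,BB,Fl1} is the case
$\Gamma=1$.

The assumption on the centralizer cannot just be dropped: every constant
group satisfies $(*)$, whereas $\Aut_X$ has countably many components.
A classification without it would include that of all discrete automorphism
groups of projective varieties, which we do not address.

Finally, the criterion for abelian varieties holds in families, for example
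over any ring.

\begin{maintheorem}\label{thm:C}
Let $S$ be a scheme with an ample line bundle, and $\mathcal A$ a projective
abelian scheme over $S$. There is a smooth projective $S$-scheme $X$ with
geometrically connected fibers and $\mathcal A\simeq\Aut_{X/S}$ if and only
if $\Aut_{\gp}(\mathcal A_s)$ is finite for every geometric point $s$ of $S$.
\end{maintheorem}

The necessity of our conditions comes from lifting group automorphisms along
a homogeneous fibration. This method is that of \cite{LM,BB} and of Brion
\cite[Thm.~2]{Br22}, who found the obstruction in \ref{B2} for smooth
connected groups. For sufficiency we follow \cite{LM,BB} in taking
$X=(B\times Y)/B[n]$. The main difficulty is that $Y$ must now have a
prescribed, usually non-affine, automorphism group and yet admit no
non-constant morphism to $B$. We start from a smooth variety fibered over an
abelian variety and pinch it so as to destroy its Albanese variety, while
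keeping both the group action and an ample line bundle. Gluing along a
translation goes back to examples of Raynaud and Brion, see
\cite[\S6]{Br10} and \cite{Br14}. For affine groups we use Florence's idea
\cite{Fl2} of blowing up a projective space along a smooth center of small
dimension. We give an explicit center that works over a base.

Section~\ref{sec:prelim} collects facts on algebraic groups.
Section~\ref{sec:nec} proves necessity in Theorem~\ref{thm:B}.
Section~\ref{sec:first} reduces sufficiency to the existence of $Y$, which
is constructed in Section~\ref{sec:Y}. Theorem~\ref{thm:C} is proved in
Section~\ref{sec:C}.

\section{Preliminaries and notation}\label{sec:prelim}

A variety is a geometrically integral separated scheme of finite type over
$k$. A (locally) algebraic group is a group scheme (locally) of finite type
over $k$, and subgroups are closed subgroup schemes. We write $G=H\cdot K$
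if the product map $H\times K\to G$ is an epimorphism of fppf sheaves.
Formulas involving points refer to points with values in a test scheme $T$.
The space of lines in $V$ is $\bP(V)$, and the dual of an abelian variety
$A$ is $\widehat A$. We use two standard tools.

\emph{Rigidity} \cite[Prop.~6.1, Cor.~6.4]{MFK}. Let $X\to T$ be a proper
flat morphism with geometrically integral fibers, where $T$ is connected and
of finite type over $\kb$. A morphism from $X$ to a separated $\kb$-scheme of
finite type which contracts one fiber factors through $T$. In particular, a
morphism from an abelian variety to an algebraic group is a translate of a
homomorphism.

\emph{Trace.} Let $A$ be an abelian variety and $T'\to T$ a finite locally
free morphism of degree $e$. There is an additive map $A(T')\to A(T)$ whose
restriction to $A(T)$ is multiplication by $e$. It is compatible with base
change, with $T$-automorphisms of $T'$, and with endomorphisms of $A_T$.
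(View $A$ as $\Pic^0$ of $\widehat A$ and take norms of line bundles.)

We recall some structure theory from \cite[Thms.~1, 2 and \S5]{Br17}.
An algebraic group $D$ is \emph{anti-affine} if $\cO(D)=k$; it is then
smooth, connected and commutative, and we write it additively. Every
algebraic group $G$ has a largest anti-affine subgroup $G_{\ant}$. This
subgroup is normal in $G$ and central in $G^0$, its formation commutes with
field extensions, and $G/G_{\ant}$ is affine. Also, $G$ has an affine normal
subgroup with proper quotient. For $G$ locally algebraic we put
$G_{\ant}=(G^0)_{\ant}$.

An anti-affine group $D$ lies in a canonical exact sequence
\[
0\longrightarrow L_s\times L_u\longrightarrow D
\stackrel{q}{\longrightarrow}A\longrightarrow0,
\]
where $L_s$ is a torus, $L_u$ is a vector group (trivial in positive
characteristic), and $A$ is an abelian variety, the \emph{abelian quotient}
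of $D$. We set
\[
q_n=nq\colon D\longrightarrow A,\qquad D_n=\ker(q_n).
\]
The $D_n$ are affine, and every affine subgroup of $D$ lies in one of them.
Let $\Gamma_n(D)$ be the functor of group automorphisms of $D$ that fix
$D_n$ pointwise.

\begin{lemma}\label{lem:etale}
The functor of morphisms $\varphi\colon A_T\to D_T$ with $\varphi(0)=0$ is
an \'etale group scheme, and all such $\varphi$ are homomorphisms. The
functor $\Gamma_n(D)$ is an \'etale group scheme, whose points are the
invertible maps of the form $\id+\varphi q_n$.
\end{lemma}

\begin{proof}
As $A$ is projective and $D$ is quasi-projective, the first functor is a
locally algebraic group. Its Lie algebra consists of the morphisms
$A\to{\rm Lie}(D)$ vanishing at $0$, and so is zero. Hence this group is
\'etale. Its $\kb$-points are homomorphisms by rigidity, so all of its
points are. Since $A=D/D_n$, the map $\varphi\mapsto\id+\varphi q_n$
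identifies it with the monoid of endomorphisms of $D$ that fix $D_n$
pointwise, and $\Gamma_n(D)$ is the group of units of this \'etale monoid.
\end{proof}

Take $D=G_{\ant}$. Any abelian subvariety of $G_{\kb}$ lies in $D_{\kb}$ and
maps to $A_{\kb}$ with finite kernel. By Poincar\'e's reducibility theorem,
it is the image of some $\varphi$. So Lemma~\ref{lem:etale} and Galois
descent show that the largest abelian subvariety of $G_{\kb}$ is defined
over $k$. This is the abelian part $B$. It is normal in $G$, and $G$ acts by
conjugation on $B$, $D$ and $A$ through $G/G^0$. We denote these actions by
$g\mapsto c_g$. If $G$ is algebraic, then $A$ has an ample line bundle whose
polarization $A\to\widehat A$ is $G$-equivariant: take the product of the
conjugates of an ample line bundle under the finite \'etale group $G/G^0$.

For the abelian variety $B$ we have $\Gamma_n(B)=\Gamma(n)$, and
$\Gamma(n)(\kb)$ consists of the units congruent to $1$ modulo $n$ in
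$\End(B_{\kb})$. This ring is a free $\bZ$-module of finite rank. Thus
$\Gamma(n)$ is normal of finite index in $\Aut_{\gp}(B)$, and is
torsion-free for $n\geq3$ by Minkowski's lemma.

The next lemma is close to results of \cite{Br15}; we include a proof.

\begin{lemma}\label{lem:compl}
Let $G$ be an algebraic group with abelian part $B$.
\begin{enumerate}
\item\label{c1} There is an affine subgroup $G_1$ with $G=G_{\ant}\cdot G_1$.
\item\label{c2} There is a subgroup $G_2$ with $G=B\cdot G_2$ and
$B\cap G_2$ finite.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{c1} Let $Q$ be a proper quotient of $G$ by an affine normal subgroup,
and $A'\subset Q$ the image of $G_{\ant}$. Then $A'$ is an abelian variety,
and $Q/A'$ is affine and proper, hence finite, say of order $e$. The
$A'$-torsor $Q\to Q/A'$ becomes trivial over a finite extension of $k$,
because $A'$ is smooth. Taking a trace, we obtain $m\geq1$ and a morphism
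$r\colon Q\to A'$ with $r(ag)=ma+r(g)$ for $a\in A'$.

For $g\in Q(T)$, the map $h\mapsto r(gh)-c_g(r(h))$ is invariant under
$h\mapsto ah$, so it is a point of $A'$ with values in $(Q/A')\times T$. Let
$R(g)\in A'(T)$ be its trace. The properties of the trace give
\[
R(gg')=R(g)+c_g(R(g')),\qquad R(a)=ema\quad(a\in A').
\]
So $R^{-1}(0)$ is a subgroup that meets $A'$ in $A'[em]$, and
$Q=A'\cdot R^{-1}(0)$. This subgroup is finite, and we take for $G_1$ its
preimage in $G$.

\ref{c2} Let $q\colon G_{\ant}\to A$ be the abelian quotient. Choose an
equivariant polarization, and let $A''$ be the kernel of
$A\to\widehat A\to\widehat{q(B)}$. Then $A''$ is $G$-stable,
$A=q(B)+A''$, and $q(B)\cap A''$ is finite. As $q(G_{\ant}\cap G_1)$ and
$B\cap\ker(q)$ are finite, $G_2=q^{-1}(A'')\cdot G_1$ has the required
properties.
\end{proof}

\section{Proof of Theorem \ref{thm:B}: necessity}\label{sec:nec}

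\begin{lemma}\label{lem:lift}
Let $X$ be a projective variety and $D\subset\Aut_X$ an anti-affine subgroup
with abelian quotient $A$. Assume that $D$ is an abelian variety or that $X$
is geometrically normal. Then there are $n\geq1$ and a morphism
$f\colon X\to A$ such that
\begin{equation}\label{eq:f}
f(d\cdot x)=q_n(d)+f(x).
\end{equation}
Moreover, the formula $s(\id+\varphi q_n)(x)=\varphi(f(x))\cdot x$ defines a
homomorphism $s\colon\Gamma_n(D)\to\Aut_X$, and
$s(v)\,d\,s(v)^{-1}=v(d)$ for all $v\in\Gamma_n(D)$ and $d\in D$.
\end{lemma}

\begin{proof}
Over $\kb$, there is a $D$-equivariant morphism from $X$ to the quotient of
$A$ by a finite subgroup. This is \cite[Thm.~2]{Br10} if $X$ is normal, and
\cite[Lem.~3.2]{Br10}, applied to an ample line bundle, if $D=A$. Composing
with an isogeny, we get a morphism satisfying \eqref{eq:f} over a finite
extension $k'/k$. Its trace satisfies \eqref{eq:f} over $k$, with $n$
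multiplied by $[k':k]$.

The morphism $s(v)$ is the identity on $f^{-1}(0)$ and satisfies
$s(v)(d\cdot x)=v(d)\cdot s(v)(x)$. These two properties determine it, since
$D\times f^{-1}(0)\to X$ is a base change of $q_n$ and hence is faithfully
flat. The remaining assertions follow.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $X$ be a projective variety, $G=\Aut_X$, and $B$ the abelian part of
$G$. If the centralizer of $B$ is algebraic, then $(*)$ holds. If moreover
$X$ is geometrically normal, then every homomorphism $G_{\ant}/B\to B$ over
$\kb$ is zero.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:lift} for $D=B$ gives $f\colon X\to B$ and
$s\colon\Gamma(n)\to G$. As $s$ is a section of $G\to\Aut_{\gp}(B)$ over
$\Gamma(n)$, it is a closed immersion. Let $\Lambda$ be its image and $N$
the normalizer of $\Lambda$. To prove that $G=B\cdot N$, we may assume that
$k=\kb$. Consider the morphism
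\[
\delta\colon G\times X\longrightarrow B,\qquad
\delta_g(x)=c_g(f(g^{-1}x))-f(x).
\]
By \eqref{eq:f}, each $\delta_g$ is $B$-invariant, and
$\delta_{bg}=\delta_g-nb$ for $b\in B$. Since $\delta_1=0$, rigidity shows
that $\delta_g$ is constant for $g\in G^0(k)$.

We claim that every $B$-invariant morphism $\psi\colon X\to B$ is constant.
The map $t(x)=\psi(x)\cdot x$ is an automorphism of $X$ that centralizes
$B$, and $t^j(x)=(j\psi(x))\cdot x$ for $j\in\bZ$. By assumption,
$t^j\in G^0(k)$ for some $j\geq1$. So $\delta_{t^j}=-jn\psi$ is constant,
which proves the claim.

Thus $\delta_g$ is constant for all $g\in G(k)$. By rigidity, $\delta$
factors through a morphism $G\to B$. Let $K$ be its schematic fiber at $0$.
The relation $\delta_{bg}=\delta_g-nb$ gives $G=B\cdot K$. For $g\in K(T)$
we have $fg^{-1}=c_g^{-1}f$, whence
$g\,s(v)\,g^{-1}=s(c_gvc_g^{-1})$. So $K\subset N$, and $(*)$ holds.

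Now let $X$ be geometrically normal and apply Lemma~\ref{lem:lift} to
$D=G_{\ant}$, obtaining new $n$ and $s$. Let $\theta\colon D\to B$ be a
homomorphism over $\kb$ that vanishes on $B$. It factors through $q$, and
$\theta^2=0$. So $v_j=\id+jn\theta$ lies in $\Gamma_n(D)(\kb)$ for all
$j\in\bZ$, and the $s(v_j)$ centralize $B$. If $\theta\neq0$, they act
differently on $D$ and hence lie in distinct components of $G_{\kb}$. This
contradicts the assumption on the centralizer.
\end{proof}

\section{Proof of Theorem \ref{thm:B}: sufficiency, first steps}
\label{sec:first}

We first compute the automorphisms of certain homogeneous bundles. Let $G$
be a locally algebraic group and $D$ a normal anti-affine subgroup, with
abelian quotient $A$. Let $K\subset G$ be a subgroup and $\Lambda$ a normal
subgroup of $K$ such that
\begin{equation}\label{eq:data}
G=D\cdot K,\qquad D\cap K=D_n,\qquad
\Lambda\stackrel{\sim}{\longrightarrow}\Gamma_n(D)\ \text{by conjugation}.
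\end{equation}
Put $H=K/\Lambda$. Since $D\cap\Lambda$ is trivial, $D_n$ is a normal
subgroup of $H$. For a projective variety $Y$ with an action of $H$, let
$X=D\times^{D_n}Y$ be the quotient of $D\times Y$ by the relations
$[d+z,y]=[d,zy]$, $z\in D_n$. The map
\[
f\colon X\longrightarrow A,\qquad [d,y]\longmapsto q_n(d)
\]
is an fppf locally trivial fibration, with fiber $Y$ at $0$. The formulas
$d'\cdot[d,y]=[d'+d,y]$ for $d'\in D$ and $g\cdot[d,y]=[c_g(d),gy]$ for
$g\in K$ agree on $D_n$ and define an action of $G$ on $X$.

\begin{proposition}\label{prop:bundle}
Assume that $X$ is a projective variety, that $H=\Aut_Y$, and that every
morphism $Y\to A$ over $\kb$ is constant. Assume also that either $H$ is
affine, or $D$ is an abelian variety and $H$ is algebraic with trivial
abelian part. Then $G\to\Aut_X$ is an isomorphism.
\end{proposition}

\begin{proof}
We may assume that $k=\kb$ and use test schemes $T$ of finite type. Note
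that every morphism $D\times T\to H/D_n$ factors through $T$. If $H$ is
affine, this holds because $\cO(D)=k$. In the other case it follows from
rigidity, since $H/D_n$ has trivial abelian part.

Let $u\in\Aut_X(T)$. The morphism $f\circ u$ contracts the closed fibers of
$f_T\colon X_T\to A_T$, and so does $f\circ u^{-1}$. By rigidity, $u$ lies
over an automorphism $\bar u$ of the $T$-scheme $A_T$. We show that $u$
comes from $G$, fppf locally on $T$. After composing with a point of $D$, we
may assume that $\bar u(0)=0$. Then $u$ restricts to an automorphism of
$Y_T$. After composing with a point of $K$, we may assume that this
restriction is the identity.

Let $P$ be the sheaf of pairs $(a,\iota)$, where $a$ is a point of $A$ and
$\iota$ is an isomorphism from $Y$ to $f^{-1}(a)$. As $H=\Aut_Y$, this is an
$H$-torsor over $A$. Sending $(d,h)$ to the isomorphism $y\mapsto[d,hy]$
identifies $P$ with $D\times^{D_n}H$. So there is a projection
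$P\to H/D_n$ whose fiber at the neutral element is $D$.

The automorphism $u$ acts on $P_T$ by composition. This action commutes with
that of $H$ and fixes the point $0\in D\subset P$. The composite
\[
D_T\subset P_T\stackrel{u}{\longrightarrow}P_T\longrightarrow H/D_n
\]
factors through $T$, and hence is trivial. Applying this to $u^{-1}$ as
well, we see that $u$ restricts to an automorphism $v$ of the scheme $D_T$.
It satisfies
\[
v(0)=0,\qquad v(d+z)=v(d)+z\quad(z\in D_n),\qquad u([d,y])=[v(d),y].
\]
Thus $v-\id$ factors through $q_n$, and $v\in\Gamma_n(D)(T)$ by
Lemma~\ref{lem:etale}. So $u$ comes from $\Lambda(T)$.

It remains to check injectivity. A point of $G$ that acts trivially on $X$
stabilizes $f^{-1}(0)$, so it lies in $K$. It acts trivially on $Y$, so it
lies in $\Lambda$. Finally it acts trivially on $D\subset P$, so it is
trivial by \eqref{eq:data}.
\end{proof}

For the rest of this section, $G$ is as in Theorem~\ref{thm:B} and satisfies
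$(*)$.

\begin{lemma}\label{lem:K}
After replacing $n$ with a multiple, there are $K$ and $\Lambda$ satisfying
\eqref{eq:data} for $D=B$. The group $H=K/\Lambda$ is algebraic with trivial
abelian part, and there is an isogeny $H_{\ant}\to G_{\ant}/B$.
\end{lemma}

\begin{proof}
Let $\Lambda$ and $N$ be as in $(*)$. The centralizer of $B$ is algebraic
and $\Gamma(n)$ has finite index in $\Aut_{\gp}(B)$, so $N/\Lambda$ is
algebraic. Since $\Lambda$ is \'etale and meets $G^0$ trivially, we have
$N^0\simeq(N/\Lambda)^0$. This identifies the abelian part of $N/\Lambda$
with that of $N$, which is contained in $B$.

Apply Lemma~\ref{lem:compl}\ref{c2} to $N/\Lambda$, and let $K_1\subset N$
be the preimage of the resulting subgroup. Then $G=B\cdot K_1$, and $K_1$
has trivial abelian part. So $B\cap K_1$ is finite, and lies in $B[m]$ for
some multiple $m$ of $n$. Put $K=B[m]\cdot K_1$; then $B\cap K=B[m]$. The
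subgroup of $\Lambda$ corresponding to $\Gamma(m)$ is normalized by $K_1$
and centralized by $B[m]$. Replacing $\Lambda$ with this subgroup and $n$
with $m$, we obtain \eqref{eq:data}.

As above, $H$ is algebraic and $H^0\simeq K^0$. Its abelian part is trivial
because $B\cap K$ is finite. We have $G_{\ant}=B\cdot(G_{\ant}\cap K)$, and
$(G_{\ant}\cap K)/K_{\ant}$ is affine. So $G_{\ant}/(B\cdot K_{\ant})$ is
both affine and anti-affine, hence trivial. Thus
$H_{\ant}\simeq K_{\ant}\to G_{\ant}/B$ is an isogeny.
\end{proof}

\begin{proposition}\label{prop:red}
Let $H$ be as in Lemma~\ref{lem:K}. Let $Y$ be a projective variety such
that $H=\Aut_Y$ and every morphism $Y\to B$ over $\kb$ is constant. Then
$X=(B\times Y)/B[n]$ is a projective variety with $G\simeq\Aut_X$. If $Y$ is
smooth, then so is $X$.
\end{proposition}

\begin{proof}
The finite group scheme $B[n]$ acts freely on the projective variety
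$B\times Y$. So the quotient exists, and $B\times Y\to X$ is finite and
faithfully flat. Hence $X$ is a proper variety, smooth if $Y$ is. The norm
of an ample line bundle on $B\times Y$ is ample on $X$. We conclude by
Proposition~\ref{prop:bundle}.
\end{proof}

\section{Proof of Theorem \ref{thm:B}: the construction of $Y$}\label{sec:Y}

We first realize affine groups by rational varieties $Y_0$. We then realize
any algebraic group with trivial abelian part by a bundle $Y_1$ with fiber
$Y_0$, and finally by a pinching $Y_2$ of $Y_1$.

\subsection{Blow-ups of projective space}
The following lemma is a variant of results in \cite[\S\S5--6]{Fl2}.

\begin{lemma}\label{lem:blow}
Assume that $k=\kb$. Let $Z\subset\bP^N$ be a smooth closed subscheme with
$N\geq2\dim(Z)+3$, and $\pi\colon Y_0\to\bP^N$ its blow-up. Then
$\Aut_{Y_0}$ is the schematic stabilizer of $Z$ in $\PGL_{N+1}$.
\end{lemma}

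\begin{proof}
The stabilizer acts faithfully on $Y_0$. So it suffices to show that it
contains $\Aut_{Y_0}(k)$ and $\Aut^0_{Y_0}$. Let $E$ be the exceptional
divisor.

Let $u\in\Aut_{Y_0}(k)$, and let $\Phi\simeq\bP^{c-1}$ be a fiber of
$E\to Z$. We have $\dim(Z)+3\leq c\leq N$. A line in $\Phi$ has
anticanonical degree $c-1$ on $Y_0$, while the anticanonical degree of a
curve disjoint from $E$ is a multiple of $N+1$. Hence $u(\Phi)$ meets $E$,
in dimension at least $c-2>\dim(Z)$. So $\pi$ is not finite on the
projective space $u(\Phi)$, and therefore contracts it to a point. The same
holds for $u^{-1}$. Since $\pi_*\cO_{Y_0}=\cO_{\bP^N}$, it follows that $u$
descends to an automorphism of $\bP^N$, which must preserve $Z$.

By Blanchard's lemma \cite[Prop.~4.2.1]{BSU}, the action of the connected
group scheme $\Aut^0_{Y_0}$ descends to $\bP^N$. The normal bundle of $E$
restricts to $\cO(-1)$ on each $\Phi$, so it has no nonzero section. Thus
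$E$ is a reduced isolated point of the Hilbert scheme of $Y_0$. So
$\Aut^0_{Y_0}$ stabilizes $E$, and hence its schematic image $Z$.
\end{proof}

\subsection{Affine groups}
With Theorem~\ref{thm:C} in mind, we work over a scheme $S$ having an ample
line bundle. We use the \emph{fiberwise criterion} \cite[17.9.5]{EGA}: a
morphism of $S$-schemes locally of finite presentation, whose source is flat
over $S$, is an isomorphism if it is so on all geometric fibers.

\begin{proposition}\label{prop:affine}
Let $V$ be a vector bundle of everywhere positive rank on $S$, and
$H_0\subset\GL(V)$ a closed subgroup scheme. Assume that $S=\Spec(k)$ or
that $H_0$ is finite locally free. Then there are a vector bundle $W$ with a
linear action of $H_0$ and an $H_0$-stable closed subscheme
$Z\subset\bP(W)$, smooth over $S$, whose blow-up $Y_0$ satisfies
$H_0=\Aut_{Y_0/S}$. If $S=\Spec(k)$, we may arrange that $V$ is a submodule
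of $W$ and that $\bP(V)\cap Z=\emptyset$.
\end{proposition}

\begin{proof}
\emph{Step 1: $H_0$ as a simultaneous stabilizer.}
Choose a line bundle $\cL$ and a surjection $v\colon\cL^{\oplus r}\to V$,
with $r$ larger than the rank of $V$. Let $\GL(V)$ act on
$V'=\cL\oplus V^{\oplus r}$, trivially on $\cL$. Consider the following
linear subspaces of $\bP(V')$: the section $\bP(\cL)$, the $r$ coordinate
copies of $\bP(V)$, and the diagonal copy. Their simultaneous stabilizer in
$\PGL(V')$ is $\GL(V)$.

View $v$ as a section of the affine chart
$\bA=\Hom(\cL,V^{\oplus r})$ of $\bP(V')$. The map $g\mapsto gv$ embeds
$\End(V)$ in $\bA$ as a subbundle of smaller rank. Let
$R_d={\rm Sym}^d(V'^{\vee}\otimes\cL)$ be the bundle of polynomial functions
of degree at most $d$ on $\bA$. Let $I_d$ be the kernel of the
$H_0$-equivariant map $R_d\to\cO(H_0)$ given by $h\mapsto hv$. Fix $d\geq2$
so large that $I_d$ generates the ideal of $H_0$ in $\GL(V)$ and is a
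subbundle of $R_d$. The latter condition is automatic over a field. If $H_0$
is finite locally free, it holds because $H_0\to\bA$ is a closed immersion,
so that $R_d\to\cO(H_0)$ is surjective for large $d$.

The stabilizer of $I_d$ in $\GL(V)$ is $H_0$. Indeed, if $g$ stabilizes
$I_d$ and $p$ is a local section of $I_d$, then $x\mapsto p(gx)$ vanishes at
$v$. So $p(gv)=0$ for all such $p$, that is, $g\in H_0$.

Put $M=R_d^{\vee}$. The Veronese embedding $\bP(V')\to\bP(M)$ is given by a
complete linear system, so the stabilizer of its image is $\PGL(V')$. Let
$Z_1,\ldots,Z_t\subset\bP(M)$ be this image, the images of the linear
subspaces above, and $\bP(I_d^{\perp})$. These are smooth over $S$, with
nonempty connected geometric fibers of positive codimension. Their
simultaneous stabilizer in $\PGL(M)$ is $H_0$, also after any base change.

\emph{Step 2: making the subschemes disjoint.}
Take the complete graph on four vertices, and subdivide its six edges into
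paths of distinct lengths, all at least $2$. The resulting graph $\Theta$ is
connected, has no triangle and no nontrivial automorphism, and its vertices
have degree at least $2$. Number the vertices $1,\ldots,m$; we may assume
that $m\geq t+3$. Let $\Sigma\subset\bZ^m$ consist of the basis vectors
$e_i$ and of the $e_i-e_j$ for adjacent vertices $i<j$. Put
$w_j=e_1+\cdots+e_{j+2}$ for $1\leq j\leq t+1$.

All these vectors have distinct supports and nonzero entries $\pm1$. So they
define pairwise disjoint copies $\bP(M\otimes e)$ of $\bP(M)$ in $\bP(W)$,
where $W=M\otimes_{\bZ}\bZ^m$. Place $Z_j$ in $\bP(M\otimes w_j)$ and set
\[
Z=\coprod_{e\in\Sigma}\bP(M\otimes e)\ \sqcup\ \coprod_{j=1}^tZ_j.
\]
This is smooth and $H_0$-stable. Over a field, $V$ is a direct summand of
the $H_0$-module $M$, and $\bP(V\otimes w_{t+1})$ does not meet $Z$.

\emph{Step 3: the automorphisms.}
The blow-up of $Z$ commutes with base change. By the fiberwise criterion, we
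may assume that $S$ is the spectrum of an algebraically closed field. Since
$\dim(Z)=\dim(M)-1$ and $m\geq4$, Lemma~\ref{lem:blow} applies. So let $T$ be
connected and let $g\in\PGL(W)(T)$ stabilize $Z_T$. We must show that
$g\in H_0(T)$.

The element $g$ permutes the components $\bP(M\otimes e)$, $e\in\Sigma$, as
they are those of largest dimension. The induced permutation of $\Sigma$
preserves linearly dependent triples. Writing $e_i=e_i-e_0$ with $e_0=0$, we
view $\Sigma$ as the set of edges of the cone over $\Theta$. In any
characteristic, a set of edges is linearly dependent exactly when it
contains a cycle. So the dependent triples are the $\{e_i,e_j,e_i-e_j\}$.
Each $e_i$ lies in at least two of them, and each $e_i-e_j$ in exactly one.
The permutation therefore comes from an automorphism of $\Theta$, and is
trivial.

Thus $g$ stabilizes every $\bP(M\otimes e_i)$, so it is block diagonal. It
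stabilizes the $\bP(M\otimes(e_i-e_j))$ and $\Theta$ is connected, so all
blocks are equal. Hence $g\in\PGL(M)(T)$. It then stabilizes each
$Z\cap\bP(M\otimes w_j)=Z_j$, and lies in $H_0(T)$ by Step~1.
\end{proof}

\subsection{The smooth variety $Y_1$}
We return to the field $k$ and fix an algebraic group $H$ with trivial
abelian part. Let $D=H_{\ant}$, with $L_s$, $L_u$ and $A$ as in
Section~\ref{sec:prelim}. By Lemma~\ref{lem:compl}\ref{c1}, there is an
affine subgroup $H_0$ with $H=D\cdot H_0$. Replacing it with $D_n\cdot H_0$
for a suitable $n$, we may assume that $D\cap H_0=D_n$. (This $n$ is
unrelated to that of Lemma~\ref{lem:K}.)

The next lemma provides the locus along which we will pinch.

\begin{lemma}\label{lem:F}
There are a faithful $H_0$-module $V$ and a finite $H_0$-stable subscheme
$F\subset\bP(V)$, of length at least $2$, such that:
\begin{enumerate}
\item\label{F1} $D_n$ acts trivially on $F$, and on the fiber of $\cO(1)$ at
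some $y_0\in F(k)$;
\item\label{F2} for every $e\geq1$, the action of $D_n$ on the line bundle
$\cO_F(e)$ has finite kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_0\neq0$ be a faithful $H_0$-module and $V_1=\bigwedge V_0$ its
exterior algebra. Over the separable closure of $k$, let $V_\chi\neq0$ be
the weight spaces of $L_s$ in $V_0$. The lines $\det(V_\chi)$ form a finite
\'etale subscheme $F_1\subset\bP(V_1)$ defined over $k$. The groups $D_n$
and $H_0^0$ centralize $L_s$, so they fix these lines, and $H_0(\kb)$
permutes them. Hence $F_1$ is $H_0$-stable. The characters
$e\dim(V_\chi)\chi$ span a subgroup of finite index in the character group
of $L_s$. So $L_s$ acts on $\cO_{F_1}(e)$ with finite kernel.

Next we find an $H_0$-module $V_2$ containing the trivial module $k$, such
that $D_n$ acts trivially on $V_2/k$ and $L_u$ acts faithfully on $V_2$. If
$L_u=0$, take $V_2=k$. Otherwise $k$ has characteristic $0$, and
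$D_n=L'\times L_u$, where $L'$ is of multiplicative type and normal in
$H_0$. The $L_u$-torsor $H_0/L'\to H_0/D_n$ has an affine base, so it is
trivial. This gives a morphism $\rho\colon H_0\to L_u$ with
$\rho(zh)=z_u+\rho(h)$, where $z_u\in L_u$ is the component of $z\in D_n$.
Let $V_2\subset\cO(H_0)$ be the submodule generated, under left translation,
by $1$ and the coordinates of $\rho$. Then $L_u$ acts faithfully on $V_2$.
The $H_0$-module $V_2/k$ is generated by vectors fixed by the normal
subgroup $D_n$, so $D_n$ acts trivially on it.

Let $y_0\in\bP(V_2)$ be the line $k$, and $F_2$ its first infinitesimal
neighborhood. The group $D_n$ acts trivially on the tangent space $V_2/k$,
hence on $F_2$. As $H^0(F_2,\cO(1))=V_2^{\vee}$, the group $L_u$ acts
faithfully on $\cO_{F_2}(1)$. It acts through units of $\cO(F_2)$ and has no
torsion, so it also acts faithfully on $\cO_{F_2}(e)$.

Take $V=V_1\oplus V_2$ and $F=F_1\sqcup F_2$. Property \ref{F1} is clear.
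Property \ref{F2} holds because $D_n/(L_s\times L_u)$ is finite, and any
subgroup of $L_s\times L_u$ is the product of its intersections with the
two factors.
\end{proof}

Apply Proposition~\ref{prop:affine} to $H_0\subset\GL(V)$. We obtain a
smooth rational variety $\pi\colon Y_0\to\bP(W)$ that contains $F$, away
from the exceptional divisor $E$. Fix $e\geq1$ such that the
$H_0$-linearized line bundle $\pi^*\cO(e)(-E)$ is very ample. It defines an
equivariant embedding $Y_0\subset\bP(W')$, for some $H_0$-module $W'$. By
descent along $q_n$, we get a vector bundle $\cW=D\times^{D_n}W'$ on $A$ and
a smooth projective variety
\[
Y_1=D\times^{D_n}Y_0\subset\bP(\cW),\qquad f\colon Y_1\longrightarrow A.
\]

\begin{lemma}\label{lem:Y1}
We have $H=\Aut_{Y_1}$. Over $\kb$, every morphism from $Y_1$ to an abelian
variety factors through $f$.
\end{lemma}

\begin{proof}
Every morphism from the rational variety $Y_0$ to an abelian variety is
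constant, so the second assertion follows from rigidity. As $H$ has trivial
abelian part, $\Gamma_n(D)$ is trivial by Lemma~\ref{lem:etale}. The first
assertion is thus Proposition~\ref{prop:bundle} for the group $H$, its
subgroup $H_0$, and $\Lambda=1$.
\end{proof}

Let $\cN$ be the restriction to $Y_1$ of $\cO_{\bP(\cW)}(1)$. It is
$H$-linearized and $f$-ample. Its restriction to $F\subset Y_0$ is
$\cO_F(e)$, as an $H_0$-linearized line bundle.

\begin{lemma}\label{lem:ample}
For every ample line bundle $\cM$ on $A$ and every $b\geq1$, the line bundle
$f^*\cM\otimes\cN^{b}$ is ample.
\end{lemma}

\begin{proof}
We may assume that $k=\kb$. The commutative group $D_n$ stabilizes a full
flag in $W'$. So $\cW$ has a full flag of subbundles $\cW_i$ whose
successive quotients are translation invariant, hence numerically trivial.
Given an integral curve $C\subset Y_1$, take $i$ minimal with
$C\subset\bP(\cW_i)$. The natural map
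$\cN^{-1}|_C\to f^*(\cW_i/\cW_{i-1})|_C$ is nonzero, so
$\deg(\cN|_C)\geq0$. Thus $\cN$ is nef. For large $j$, the bundle
$f^*\cM^j\otimes\cN$ is ample, and hence so is its product with
$\cN^{jb-1}$.
\end{proof}

\subsection{The pinched variety $Y_2$}
By Lemma~\ref{lem:F}\ref{F1}, the variety $Y_1$ contains the $H$-stable
closed subscheme $D\times^{D_n}F=A\times F$. On it, $D$ acts by translations
of $A$, and $H_0$ acts diagonally. The restriction of $\cN$ to each geometric
fiber of $A\times F\to F$ is $D$-linearized, hence translation invariant. So
$\cN|_{A\times F}$ is classified by an $H_0$-equivariant morphism
\[
\kappa\colon F\longrightarrow\widehat A,\qquad\text{with }\kappa(y_0)=0.
\]

Choose an ample line bundle $\cM$ on $A$ whose polarization
$\lambda\colon A\to\widehat A$ is $H_0$-equivariant. Choose $b\geq1$ and an
isogeny $\psi\colon\widehat A\to A$ with $\lambda\psi=b$. This equation
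determines $\psi$, so $\psi$ is equivariant as well. The morphism
\[
\sigma\colon A\times F\longrightarrow A,\qquad
(x,y)\longmapsto x+\psi\kappa(y)
\]
is therefore $H$-equivariant. It is finite locally free, of degree the
length of $F$. The line bundle $\sigma^*\cM\otimes\pr_A^*\cM^{-1}$ is
classified by $\lambda\psi\kappa=b\kappa$. As $\Pic(F)=0$, we obtain
\begin{equation}\label{eq:glue}
\sigma^*\cM\simeq(f^*\cM\otimes\cN^b)|_{A\times F}.
\end{equation}

Let $Y_2$ be the pushout of the inclusion $A\times F\subset Y_1$ and of
$\sigma$. Since $Y_1$ and $A$ are projective, Ferrand's theorem
\cite[Thm.~5.4]{Fe} shows that $Y_2$ is a scheme containing $A$ as a closed
subscheme. Moreover, the map $\nu\colon Y_1\to Y_2$ is finite and
surjective, it restricts to an isomorphism from $Y_1\setminus(A\times F)$
onto $U=Y_2\setminus A$, and
\[
\cO_{Y_2}=\nu_*\cO_{Y_1}\times_{\sigma_*\cO_{A\times F}}\cO_A
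\ \subset\ \nu_*\cO_{Y_1}.
\]
This description commutes with base change to any $k$-scheme. It follows
that $Y_2$ is geometrically integral and that the action of $H$ descends to
$Y_2$. Also, $Y_2$ is of finite type by the Artin--Tate lemma, and is proper
since $\nu$ is finite and surjective.

\begin{theorem}\label{thm:Y}
The variety $Y_2$ is projective, and $H=\Aut_{Y_2}$. Over $\kb$, every
morphism from $Y_2$ to an abelian variety is constant.
\end{theorem}

\begin{proof}
By \eqref{eq:glue} and Milnor patching \cite[Thm.~2.2]{Fe}, the bundles
$f^*\cM\otimes\cN^b$ and $\cM$ glue to a line bundle on $Y_2$. Its pull-back
under $\nu$ is ample by Lemma~\ref{lem:ample}, so it is ample. Thus $Y_2$ is
projective. From now on we assume that $k=\kb$.

The quotient $\nu_*\cO_{Y_1}/\cO_{Y_2}=\sigma_*\cO_{A\times F}/\cO_A$ has
support $A$, as $F$ has length at least $2$. So $Y_2$ is not normal at any
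point of $A$, and $U$ is its smooth locus. Let $j\colon U\to Y_2$ be the
inclusion. Since $A\times F$ has codimension $\dim(Y_0)\geq2$ in $Y_1$, we
have $j_*\cO_U=\nu_*\cO_{Y_1}$. This equality persists after base change to
a $k$-scheme $T$, by flatness. Any $T$-automorphism of $(Y_2)_T$ preserves
the relative smooth locus $U_T$, and hence lifts to $(Y_1)_T$. It is
determined by its lift, as $U_T$ is schematically dense. We obtain a
monomorphism $\Aut_{Y_2}\to\Aut_{Y_1}=H$. The action of $H$ on $Y_2$ is a
section of it, so $H=\Aut_{Y_2}$.

Let $\alpha\colon Y_2\to C$ be a morphism to an abelian variety. By
Lemma~\ref{lem:Y1}, after a translation we have $\alpha\nu=\theta f$ for a
homomorphism $\theta\colon A\to C$. We must show that $\theta=0$. For any
point $y$ of $F$, the points $(0,y)$ and $(\psi\kappa(y),y_0)$ of
$A\times F$ have the same image under $\sigma$, hence under $\nu$. So
$\theta\psi\kappa=0$ on the scheme $F$. Let $i\colon\widehat C\to A$ be the
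dual of $\theta\psi\colon\widehat A\to C$. The line bundle
$\cN'=(i\times\id)^*(\cN|_{A\times F})$ on $\widehat C\times F$ is classified
by $\theta\psi\kappa$, and is therefore trivial.

Form the group $D\times_A\widehat C$, using $q_n$ and $i$. It is an
extension of $\widehat C$ by $D_n$. Let $D'$ be its largest anti-affine
subgroup. The map $D'\to\widehat C$ is surjective, since its cokernel is an
affine abelian variety. The bundle $\cN'$ is $D'$-linearized. Being
anti-affine, $D'$ acts trivially on the finite-dimensional space of global
sections of $\cN'$, and these sections generate $\cN'$. So the subgroup
$D'\cap D_n$, which acts trivially on $\widehat C\times F$, also acts
trivially on $\cN'$. In particular, it acts trivially on
$\cN'|_{\{0\}\times F}=\cO_F(e)$.

By Lemma~\ref{lem:F}\ref{F2}, the group $D'\cap D_n$ is finite. Thus
$D'\to\widehat C$ is an isogeny, and $D'$ is an abelian variety. As $H$ has
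trivial abelian part, the projection $D'\to D$ is zero. Hence $i=0$. So
$\theta\psi=0$, and $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Necessity is Proposition~\ref{prop:nec}. Assume $(*)$, and let $H$ be as in
Lemma~\ref{lem:K}. By Theorem~\ref{thm:Y}, Proposition~\ref{prop:red}
applies to $Y=Y_2$. This proves \ref{B1}.

Assume in addition that every homomorphism $G_{\ant}/B\to B$ over $\kb$ is
zero. A nonzero multiple of any homomorphism $H_{\ant}\to B$ factors through
the isogeny of Lemma~\ref{lem:K}. So there is no nonzero homomorphism to $B$
from $H_{\ant}$, or from its abelian quotient $A$. By Lemma~\ref{lem:Y1},
Proposition~\ref{prop:red} applies to the smooth variety $Y=Y_1$. This
proves \ref{B2}.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

The formation of $\Aut_{X/S}$ commutes with base change. So the condition on
the fibers is necessary by Theorem~\ref{thm:A}.

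Conversely, assume that it holds. The group scheme $H_0=\mathcal A[3]$ is
finite locally free, though not necessarily \'etale. Apply
Proposition~\ref{prop:affine} to its regular representation, obtaining $W$,
$Z$ and $Y_0$. By descent along the $H_0$-torsor
$3\colon\mathcal A\to\mathcal A$, the quotient
\[
X=(\mathcal A\times_SY_0)/H_0
\]
is the blow-up of a projective bundle over $\mathcal A$ along a smooth
center. So $X$ is smooth and projective over $S$, with geometrically
connected fibers, and $\mathcal A$ acts on it.

For a geometric point $s$, the subgroup $\Gamma(3)$ of
$\Aut_{\gp}(\mathcal A_s)$ is finite and torsion-free, hence trivial. Also,
$(Y_0)_s$ is rational. Proposition~\ref{prop:bundle}, with
$G=D=\mathcal A_s$, $K=\mathcal A_s[3]$ and $\Lambda=1$, shows that
$\mathcal A_s\to\Aut_{X_s}$ is an isomorphism. By the fiberwise criterion,
$\mathcal A\to\Aut_{X/S}$ is an isomorphism. \qed

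\end{document}
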